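\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ee}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tL}{\widetilde{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof:} }{ $\blacksquare$\par\medskip}

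\title{The critical exponent and sharp a priori estimates\\ for the 3D quasi-geostrophic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the transport-diffusion equation attached to the 3D dissipative quasi-geostrophic system. Its diffusion operator is non-local, of order 2, and has a sign-changing heat kernel. We extend the a priori estimates of F.~Charve to arbitrary time intervals and to the full gain of two derivatives, uniformly in the viscosity and without any $L^6$ assumption on the velocity $v$. We then determine how the estimates depend on $v$. There is an exponent $p_*\in\,]2,\infty[$ such that, for $p_*'\le p\le p_*$, the $L^p$ norm is nonincreasing for every divergence-free $v$. For every other $p$, it can grow exponentially in $\int\|\n v\|_{L^\infty}dt$. As the Prandtl number tends to $1$, we find the order of magnitude of $p_*$ and of the growth rate in $L^\infty$.
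\end{abstract}

\section{Introduction}

\subsection{Presentation of the model}

Under fast rotation and strong stratification, the Primitive Equations reduce to the 3D quasi-geostrophic system
\begin{equation}\tag{QG}\label{QG}
\p_t\Omega+v\cdot\n\Omega-\G\Omega=0,\qquad v=(-\p_2,\p_1,0)\D_F^{-1}\Omega,
\end{equation}
where
$$
\G=\D\D_F^{-1}(\nu\p_1^2+\nu\p_2^2+\nu'F^2\p_3^2),\qquad \D_F=\p_1^2+\p_2^2+F^2\p_3^2 .
$$
Here $\nu,\nu'>0$ are the viscosity and the thermal diffusivity, and $F\in\,]0,1]$. Estimates for \eqref{QG} rest on the linear problem
\begin{equation}\label{TD}
\p_tu+v\cdot\n u-\G u=f,\qquad u_{|t=0}=u_0,\qquad \dv v=0,
\end{equation}
posed on $[0,T]\times\R^3$. We write
$$
\nu_0=\min(\nu,\nu'),\quad M=\frac{\max(\nu,\nu')}{\nu_0},\quad \kappa=(1-F^2)(M-1),\quad V(t)=\int_0^t\|\n v\|_{L^\infty}dt' .
$$

When $\kappa=0$, $\G$ is a differential operator and the theory is classical. The $L^p$ norms do not increase. The Besov estimates are uniform in the viscosity (Hmidi \cite{H}, Danchin \cite{D}), and at regularity zero they grow only linearly in $V$ (Vishik \cite{V} for pure transport, Hmidi and Keraani \cite{HK}).

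When $\kappa>0$, $\G$ is non-local and the kernel of $e^{t\G}$ changes sign. This case was treated by Charve \cite{C1}. Assuming $\|v\|_{L^\infty L^6}\le C'$, he proved an $L^p$ estimate with a factor $D^t$, a smoothing effect in $\tL^rB^{2/r}_{p,\infty}$, and an estimate in $\tL^rB^{s+2/r}_{p,\infty}$ provided both $s$ and $s+2/r$ lie in $]-1,1[$. The last two results hold on intervals that are short in terms of $\nu_0$, $C'$ and $V$, and he notes that iterating them costs a factor $e^{C(t+V)}$. They are applied to the Primitive Equations in \cite{C2}. We know of no later improvement of these estimates.

Bounds in $L^p$ that do not depend on $v$ are known for fractional dissipation \cite{CC} and, up to a factor $e^{Ct}$, for logarithmic modifications of it \cite{DL}. On the other hand, $L^p$-contractivity fails for differential operators of higher order when $p\neq2$ \cite{LM}, and for $|D|^\alpha$, $\alpha>2$, when $p$ is large \cite{LS}. The operator $\G$ falls between these cases, since its sign-changing part has exactly the order of the Laplacian. It is then natural to ask for which $p$ the estimates of the case $\kappa=0$ survive, and what replaces them otherwise.

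\subsection{Statement of the main results}

A vector field is called \emph{admissible} if it is divergence-free, smooth, and bounded together with all its derivatives. Our estimates are a priori estimates: $v$ is admissible, and the real-valued functions $u$ and $f$ are continuous in time with values in $W^{\infty,p}=\bigcap_kW^{k,p}$. No norm of $v$ other than $V$ enters the constants. Unless otherwise stated, $C$ and $c$ depend only on $F$ and on an upper bound for $M$, while $C_F$ and $c_F$ depend only on $F$. We set $\Theta=1+\nu_0T$, and $p'$ is the conjugate exponent of $p$.

Let $S_v(T):u_0\mapsto u(T)$ be the propagator of \eqref{TD} with $f=0$. For $V\ge0$, define
$$
\cN_p(V)=\sup\Big\{\|S_v(T)\|_{L^p\to L^p}:\ T\ge0,\ v\text{ admissible},\ \int_0^T\|\n v\|_{L^\infty}dt\le V\Big\}\ge1 .
$$

\begin{thm}[$L^p$ estimates]\label{thLp}
Assume $\kappa>0$. There is an exponent $p_*$, depending only on $F$ and $\nu/\nu'$, with
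\begin{equation}\label{pstar}
2+\frac{c_F}{\kappa}\le p_*\le\frac{C_FM}{\kappa},
\end{equation}
such that the following holds.
\begin{enumerate}
\item If $p\in[p_*',p_*]$, then $\cN_p(V)=1$ for all $V$.
\item If $p\in[1,\infty]\setminus[p_*',p_*]$, there is $\gamma=\gamma(p,F,\nu/\nu')>0$ such that $\cN_p(V)\ge\gamma e^{\gamma V}$ for all $V$. Moreover, for all $T,V>0$ there are an admissible $v$ with $V(T)\le V$ and a nonzero $u_0\in C_c^\infty$ such that the solution with $f=0$ satisfies
\begin{equation}\label{lower}
\nu_0^{1/r}\|u\|_{\tL^r_TB^{2/r}_{p,\infty}}\ge\gamma e^{\gamma V}\|u_0\|_{B^0_{p,1}}\qquad\text{for all }r\in[1,\infty].
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}[Growth rate]\label{thrate}
Let $\omega=\kappa/\log(2+1/\kappa)$, with $\omega=0$ if $\kappa=0$. For all $p\in[1,\infty]$ and $V\geq0$,
$$
\cN_p(V)\le e^{C\omega(1+V)} .
$$
This rate is optimal: if $F<1$ and $0<\kappa\le c_F$, then $\cN_1(V)=\cN_\infty(V)\ge e^{c_F\omega(V-C_F)}$.
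\end{thm}

\begin{thm}[Smoothing effect]\label{thsm}
For all $T>0$ and $p,r,m\in[1,\infty]$, with $V=V(T)$,
\begin{align}
\|u\|_{L^\infty_TL^p}&\le\cN_p(V)\big(\|u_0\|_{L^p}+\|f\|_{L^1_TL^p}\big),\label{sm1}\\
\nu_0^{1/r}\|u\|_{\tL^r_TB^{2/r}_{p,\infty}}&\le C(\Theta+V)^{1/r}\cN_p(V)\big(\|u_0\|_{L^p}+\|f\|_{L^1_TL^p}\big),\label{sm2}\\
\|u\|_{\tL^\infty_TB^0_{p,m}}&\le C(1+V)\,\cN_p(V)\big(\|u_0\|_{B^0_{p,m}}+\|f\|_{\tL^1_TB^0_{p,m}}\big).\label{sm3}
\end{align}
\end{thm}

\begin{thm}[A priori estimates]\label{thap}
For all $T>0$, $s\in\,]-1,1[$, $p,m\in[1,\infty]$ and $1\le r_1\le r\le\infty$,
$$
\nu_0^{1/r}\|u\|_{\tL^r_TB^{s+2/r}_{p,m}}\le C\,\Theta^{1/r}e^{\frac{CV(T)}{1-|s|}}\Big(\|u_0\|_{B^s_{p,m}}+\Big(\frac{\Theta}{\nu_0}\Big)^{1-\frac1{r_1}}\|f\|_{\tL^{r_1}_TB^{s-2+2/r_1}_{p,m}}\Big).
$$
\end{thm}

\begin{rem}
The smoothing effect of \cite{C1} is \eqref{sm2} for bounded $\Theta$ and $V$. The a priori estimate of \cite{C1} follows from Theorem~\ref{thap} by linearity, with $m=\infty$ and $r_1\in\{1,r\}$. The $L^6$ bound, the smallness conditions and the restriction on $s+2/r$ are all removed. The factor $\Theta$ comes only from the block $\D_{-1}$.
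\end{rem}

\begin{rem}
By Theorems~\ref{thLp} and~\ref{thsm}, the linear growth in $V$ known for the Laplacian holds exactly when $p\in[p_*',p_*]$. In this range, $\|\Omega(t)\|_{L^p}$ is nonincreasing along smooth solutions of \eqref{QG}. For fixed $F$, the range contains any given $p\in\,]1,\infty[$ once $\nu/\nu'$ is close enough to $1$.
\end{rem}

\begin{rem}
We characterize $p_*$ as the largest $p$ for which $e^{\G}$ is a contraction of $L^p$, but we do not compute its exact value. The lower bounds concern the linear equation \eqref{TD}: the fields we construct are not given by the Biot--Savart law of \eqref{QG}.
\end{rem}

Section 2 proves \eqref{pstar} and the first point of Theorem~\ref{thLp}. Section 3 gives a Duhamel formula which avoids the commutator between $\G$ and the flow, the main difficulty in \cite{C1}. Theorems~\ref{thsm} and~\ref{thap} follow in Section 4. Section 5 completes the proof of Theorem~\ref{thLp}, and Section 6 proves Theorem~\ref{thrate}. The appendix contains the notation for Besov spaces and a lemma on flows.

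\section{$L^p$ estimates}

After the change of time $t\mapsto\nu_0t$, we assume from now on that $\nu_0=1$. The scaling $u(\lambda^2t,\lambda x)$, $\lambda v(\lambda^2t,\lambda x)$ preserves the equation and the total value of $V$. We write $\la a,b\ra=\int ab\,dx$.

\subsection{The operator and its semigroup}

As in \cite{C1}, we split $\G=\G_L+\sigma\kappa\cL$, where $\sigma=\sgn(\nu-\nu')$ and
$$
\G_L=\nu\p_1^2+\nu\p_2^2+\big((1-F^2)\nu+F^2\nu'\big)\p_3^2,\qquad \cL=F^2\p_3^4(-\D_F)^{-1}.
$$
Let $-q$, $-q_L$ and $\ell$ be the symbols of $\G$, $\G_L$ and $\cL$. They are even, homogeneous of degree $2$ and smooth outside $0$. Both $q$ and $q_L$ lie between $|\xi|^2$ and $M|\xi|^2$. Outside the origin, the kernel of $\cL$ is
$$
J(x)=\frac{F}{4\pi}\,\p_3^4\big(x_1^2+x_2^2+x_3^2/F^2\big)^{-1/2},
$$
which is homogeneous of degree $-5$. It changes sign, because
\begin{equation}\label{J2}
J_2(x_1,x_3):=\int_\R J(x)\,dx_2=\frac{3}{\pi F^3}\,\mathrm{Re}\,(x_1+ix_3/F)^{-4}.
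\end{equation}

We will use the following standard fact, for $b>0$:
\begin{equation}\label{symb}
|\p^\alpha a(\xi)|\le C_\alpha|\xi|^{b-|\alpha|}e^{-|\xi|^2/2}\ \text{ for all }\alpha\quad\Longrightarrow\quad|\mathcal F^{-1}a(z)|\le C(1+|z|)^{-3-b}.
\end{equation}
Indeed, the frequencies $|\xi|\sim2^j$ contribute at most $C_k2^{(3+b)j}e^{-c4^j}(1+2^j|z|)^{-k}$ for every $k$, and we sum over $j\in\Z$.

\begin{lem}\label{lemK}
Let $K_t$ and $G_t$ be the kernels of $e^{t\G}$ and $e^{t\G_L}$, and let $\pi_t(z)=t(\sqrt t+|z|)^{-5}$. Then
$$
|K_t-G_t|+(\sqrt t+|z|)|\n(K_t-G_t)|\le C\kappa\pi_t,\qquad G_t+(\sqrt t+|z|)|\n G_t|\le C\pi_t .
$$
Moreover $\|\pi_t\|_{L^1}$ is a finite constant and $\pi_t*\pi_{t'}\le C\pi_{t+t'}$.
\end{lem}

\begin{proof}
By scaling, take $t=1$ in the first two estimates. The kernel $G_1$ is a Gaussian, and
\begin{equation}\label{interp}
e^{-q}-e^{-q_L}=\sigma\kappa\,\ell\int_0^1e^{-(\vartheta q+(1-\vartheta)q_L)}d\vartheta ,
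\end{equation}
so we can apply \eqref{symb} with $b=2$ and $b=3$. For the last estimate, assume $t+t'=1$ and $t\ge1/2$. If $|z|\le1$, use $\|\pi_t\|_{L^\infty}\|\pi_{t'}\|_{L^1}\le C$. If $|z|\geq1$, one of $|y|$ and $|z-y|$ is at least $|z|/2$, and the corresponding factor in $\pi_t(y)\pi_{t'}(z-y)$ is at most $C|z|^{-5}$.
\end{proof}

Since $\|\n K_t\|_{L^1}\le Ct^{-1/2}$, the usual fixed point argument defines $S_v(T)$ on every $W^{k,p}$, $1\le p\le\infty$. It is a contraction of $L^2$. Its adjoint is the propagator of the field $-v(T-t)$, so $\cN_p=\cN_{p'}$.

\subsection{A dissipativity inequality}

We write $a^{[\alpha]}=|a|^\alpha\sgn a$. We want to compare $\la u^{[p-1]},\G u\ra$ with $\la g,\G g\ra$ for $g=u^{[p/2]}$, as in the Stroock--Varopoulos inequality. The error term has no sign here, because $J$ has none. The next two lemmas show that it is nevertheless controlled by $\|\n g\|_{L^2}^2$. Quotients $0/0$ are read as $0$.

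\begin{lem}\label{lemE}
For $0\le\theta<1$ and $a,b\in\R$, set
$$
E_\theta(a,b)=\big(a^{[1+\theta]}-b^{[1+\theta]}\big)\big(a^{[1-\theta]}-b^{[1-\theta]}\big)-(1-\theta^2)(a-b)^2 .
$$
Then $0\le E_\theta(a,b)\le2\theta^2(a-b)^4/(|a|+|b|)^2$.
\end{lem}

\begin{proof}
If $ab=0$, then $E_\theta=\theta^2(a-b)^2$. Otherwise let $y=\log|a/b|$. We have
$$
\theta^2y^2/2\le\cosh\theta y-1\le\theta^2(\cosh y-1),\qquad 2|ab|(\cosh y-1)=(|a|-|b|)^2 .
$$
Expanding the product gives $E_\theta=\theta^2(a-b)^2-2ab(\cosh\theta y-1)$. If $ab<0$, this lies between $0$ and $2\theta^2(a-b)^2$, and $|a-b|=|a|+|b|$. If $ab>0$, it lies between $0$ and $\theta^2((a-b)^2-aby^2)$, and we conclude with the inequality $|y|\ge2|a-b|/|a+b|$.
\end{proof}

The second lemma is a variant of an inequality of Nguyen \cite{N}, and we use the same maximal function argument.

\begin{lem}\label{lemN}
There is a universal constant $C$ such that, for $g\in C^1\cap H^1(\R^3)$,
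$$
\iint\frac{(g(x)-g(y))^4}{(|g(x)|+|g(y)|)^2}\,\frac{dx\,dy}{|x-y|^5}\le C\|\n g\|_{L^2}^2 .
$$
\end{lem}

\begin{proof}
By symmetry, it suffices to integrate over $|g(y)|\le|g(x)|$. Write $y=x+\rho e$ with $|e|=1$, and let $m_e(x)=\sup_{\rho>0}\rho^{-1}\int_0^\rho|\n g(x+\rho'e)|d\rho'$. Then $|g(x)-g(y)|\le\min(2|g(x)|,\rho\,m_e(x))$, and
$$
\int_0^\infty\frac{\min(2|g(x)|,\rho\,m_e(x))^4}{g(x)^2}\,\frac{d\rho}{\rho^3}=4m_e(x)^2\qquad\text{if }g(x)\ne0 .
$$
The one-dimensional maximal theorem gives $\|m_e\|_{L^2}\le C\|\n g\|_{L^2}$. It remains to integrate in $e$.
\end{proof}

\begin{prop}\label{propdis}
Let $2\le p<\infty$, $\theta=1-2/p$ and $u\in W^{\infty,p}$. Then
$$
-\la u^{[p-1]},\G u\ra\ge\big(1-\theta^2-C_F\kappa\theta^2\big)\,\|\n u^{[p/2]}\|_{L^2}^2 .
$$
\end{prop}

\begin{proof}
The function $g=u^{[p/2]}$ is in $C^1\cap H^1$, and $u=g^{[1-\theta]}$, $u^{[p-1]}=g^{[1+\theta]}$. An integration by parts gives
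$$
\la u^{[p-1]},\G_Lu\ra=-(1-\theta^2)\int q_L(\n g)\,dx .
$$
The kernel $J^\ee$ of $\cL e^{\ee\D}$ is even and has integral zero. By \eqref{symb} and scaling, $|J^\ee(z)|\le C_F(\sqrt\ee+|z|)^{-5}$. Hence
$$
\la a,J^\ee*b\ra=-\frac12\iint J^\ee(x-y)(a(x)-a(y))(b(x)-b(y))\,dx\,dy
$$
for $a$ and $b$ in dual Lebesgue spaces. By Lemmas~\ref{lemE} and~\ref{lemN},
\begin{align*}
\big|\la u^{[p-1]},J^\ee*u\ra-(1-\theta^2)\la g,J^\ee*g\ra\big|&\le\frac12\iint|J^\ee(x-y)|E_\theta(g(x),g(y))\,dx\,dy\\
&\le C_F\theta^2\|\n g\|_{L^2}^2 .
\end{align*}
We let $\ee\to0$, multiply by $\kappa$ and add the local part. This yields
$$
-\la u^{[p-1]},\G u\ra\ge(1-\theta^2)(2\pi)^{-3}\int q|\hat g|^2d\xi-C_F\kappa\theta^2\|\n g\|^2_{L^2},
$$
and $q\ge|\xi|^2$.
\end{proof}

\subsection{The critical exponent}

Let $\kappa>0$, and let $I$ be the set of $p\in[1,\infty]$ such that $\|e^{\G}\|_{L^p\to L^p}\le1$. By scaling, the norm of $e^{t\G}$ does not depend on $t>0$. Differentiating $\|e^{t\G}u\|^p_{L^p}$, we see that $p\in[2,\infty[$ belongs to $I$ if and only if
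\begin{equation}\label{dis}
\la u^{[p-1]},\G u\ra\le0\qquad\text{for all }u\in W^{\infty,p}.
\end{equation}
Since $\theta^2/(1-\theta^2)=(p-2)^2/(4(p-1))\le(p-2)/4$, Proposition~\ref{propdis} shows that $I$ contains $[2,2+c_F/\kappa]$.

We now show that \eqref{dis} fails for $p>C_FM/\kappa$. Let $B$ be the unit ball, $g=\one_B\exp(-1/(1-|x|^2))$ and $\Phi=\sigma\cL(g^2)$. Then $\Phi\in L^1$, $\int\Phi=0$, and $\Phi=\sigma\|g\|_{L^2}^2J+O(|x|^{-6})$ at infinity. So $\Phi$ is negative on some open set outside $\bar B$. Choose $\phi\in C_c^\infty(\R^3\setminus\bar B)$ with $\|\phi\|_{L^\infty}<1$, approximating $\sgn\Phi$ outside $B$. Then $\la\Phi,\one_B+\phi\ra$ is close to $\int_{B^c}(|\Phi|-\Phi)$, hence positive.

Let $u=g^{2/p}+\phi\in C_c^\infty$. As $p\to\infty$, we have $u\to\one_B+\phi$ in $L^2$ and $u^{[p-1]}\to g^2$ in $H^2$. Therefore $\la u^{[p-1]},\sigma\cL u\ra\ge c_F$ for $p\ge C_F$. On the other hand,
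$$
-\la u^{[p-1]},\G_Lu\ra\le M\Big(\frac4p\|\n g\|_{L^2}^2+p\|\phi\|_{L^\infty}^{p-2}\|\n\phi\|_{L^2}^2\Big)\le\frac{C_FM}p .
$$
Thus $\la u^{[p-1]},\G u\ra\ge c_F\kappa-C_FM/p$ for $p\ge C_F$. As $M/\kappa>1$, the claim follows.

The set $I$ is invariant under $p\mapsto p'$, and it is an interval by the Riesz--Thorin theorem. It contains its endpoints, because $\|a\|_{L^p}$ and $\|e^\G a\|_{L^p}$ are continuous in $p$ for $a\in C_c^\infty$. So $I=[p_*',p_*]$, and $p_*$ satisfies \eqref{pstar}.

If $2\le p\le p_*$ and $f=0$, then $\dv v=0$ and \eqref{dis} give
$$
\frac{d}{dt}\|u\|_{L^p}^p=p\la u^{[p-1]},\G u\ra\le0 .
$$
Hence $\cN_p=\cN_{p'}=1$, which is the first point of Theorem~\ref{thLp}. $\blacksquare$

\section{Around the Lagrangian change of variable}

\subsection{A Duhamel formula along the flow}

Let $X_{t',t}$ be the flow of $v$, so that $\p_{t'}X_{t',t}=v(t',X_{t',t})$ and $X_{t,t}=\mathrm{Id}$. It preserves the measure. We convolve first and follow the flow afterwards, so that $\G$ never acts on a composed function. This is a form of the freezing of the drift along its flow, which is used in Schauder theory \cite{CMP,HWZ}.

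For a kernel $h$, set
\begin{equation}\label{comm}
\cC_hu(x)=\big(v\cdot\n(h*u)-h*(v\cdot\n u)\big)(x)=\int\n h(x-y)\cdot\big(v(x)-v(y)\big)u(y)\,dy .
\end{equation}

\begin{prop}\label{propDu}
Let $P$ be the identity or a block $\D_j$, and let $h_t$ be the kernel of $Pe^{t\G}$. If $u$ solves \eqref{TD}, then
$$
Pu(t)=(h_t*u_0)\circ X_{0,t}+\int_0^t\big(h_{t-t'}*f+\cC_{h_{t-t'}}u\big)(t')\circ X_{t',t}\,dt' .
$$
The same formula holds with $\G_L$ in place of $\G$.
\end{prop}

\begin{proof}
The function $w(t')=Pe^{(t-t')\G}u(t')$ satisfies $\p_{t'}w+v\cdot\n w=h_{t-t'}*f+\cC_{h_{t-t'}}u$. We integrate this along the flow from $0$ to $t$.
\end{proof}

\subsection{Localization}

Write $u_j=\D_ju$ and $f_j=\D_jf$. Let $\mu_{-1}=0$, and $\mu_j=c4^j$ for $j\ge0$, with $c$ small enough.

\begin{prop}\label{proploc}
For all $j\ge-1$, $p\in[1,\infty]$ and $t\in[0,T]$,
$$
\|u_j(t)\|_{L^p}\le Ce^{-\mu_jt}\|u_j(0)\|_{L^p}+C\int_0^te^{-\mu_j(t-t')}\Big(\|f_j\|_{L^p}+V'\sum_{l\geq-1}2^{-|j-l|}\|u_l\|_{L^p}\Big)(t')\,dt' .
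$$
\end{prop}

\begin{proof}
Let $h$ be the kernel of $\D_je^{t\G}$. We claim that
\begin{equation}\label{hj}
2^j\big\||z|h\big\|_{L^1}\one_{j\ge0}+\big\||z|\n h\big\|_{L^1}+2^{-j}\big(\|\n h\|_{L^1}+\big\||z|\n^2h\big\|_{L^1}\big)\le Ce^{-\mu_jt}.
\end{equation}
For $j\ge0$, scaling reduces this to $j=0$, where every Schwartz seminorm of $\varphi e^{-tq}$ is $O(e^{-ct})$. For $j=-1$, we use Lemma~\ref{lemK} and the identity
$$
z_a\p_b(K_t*\psi)=(z_a\p_bK_t)*\psi+K_t*\p_b(z_a\psi),
$$
where $\psi$ is $\mathcal F^{-1}\chi$ or one of its derivatives. In the same way, with a slightly wider cut-off, $\|h*a\|_{L^p}\le Ce^{-\mu_jt}\|\D_ja\|_{L^p}$.

By Proposition~\ref{propDu}, it remains to prove that
$$
\|\cC_hu_l\|_{L^p}\le Ce^{-\mu_jt}2^{-|j-l|}\|\n v\|_{L^\infty}\|u_l\|_{L^p}.
$$
For $l=j$, this follows from \eqref{comm} and the second term of \eqref{hj}. For $l<j$, we integrate by parts:
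$$
\cC_hu_l(x)=\int h(x-y)\big(v(x)-v(y)\big)\cdot\n u_l(y)\,dy .
$$
We then use Bernstein's inequality and the first term of \eqref{hj}. For $l>j$, we write $u_l=\dv U_l$ with $\|U_l\|_{L^p}\le C2^{-l}\|u_l\|_{L^p}$. An integration by parts in \eqref{comm} gives
$$
|\cC_hu_l|\le C\|\n v\|_{L^\infty}\big(|\n h|+|z||\n^2h|\big)*|U_l|,
$$
and we use the last terms of \eqref{hj}.
\end{proof}

\section{Proof of Theorems \ref{thsm} and \ref{thap}}

We begin with Theorem~\ref{thap}. Set $\alpha_j(t)=2^{js}\|u_j\|_{L^\infty_tL^p}$ and
$$
d_j=2^{js}\|u_j(0)\|_{L^p}+\Theta^{1-1/r_1}2^{j(s-2+2/r_1)}\|f_j\|_{L^{r_1}_TL^p}.
$$
We take the $L^\rho$ norm in time in Proposition~\ref{proploc}, with $\rho\in\{r,\infty\}$. Young's inequality for $j\ge0$ and H\"older's inequality for $j=-1$ give
$$
2^{j(s+2/\rho)}\|u_j\|_{L^\rho_tL^p}\le C\Theta^{1/\rho}\Big(d_j+\int_0^tV'(t')\sum_l2^{-(1-|s|)|j-l|}\alpha_l(t')\,dt'\Big).
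$$
With $C_s=C/(1-|s|)$, it follows that
$$
\|u\|_{\tL^\rho_tB^{s+2/\rho}_{p,m}}\le\Theta^{1/\rho}\Big(C\|d\|_{\ell^m}+C_s\int_0^tV'\|\alpha\|_{\ell^m}dt'\Big).
$$
For $\rho=\infty$, Gronwall's lemma gives $\|\alpha(t)\|_{\ell^m}\le C\|d\|_{\ell^m}e^{C_sV(t)}$. Inserting this in the case $\rho=r$ proves Theorem~\ref{thap}. $\blacksquare$

\medskip
We turn to Theorem~\ref{thsm}. Estimate \eqref{sm1} is Duhamel's principle. Call its right-hand side $R$. Then $\|u_j\|_{L^\infty_TL^p}\le CR$ for all $j$. Integrating Proposition~\ref{proploc} in time gives $4^j\|u_j\|_{L^1_TL^p}\le C(1+V)R$ for $j\ge0$, and clearly $\|u_{-1}\|_{L^1_TL^p}\le CTR$. H\"older's inequality in time yields \eqref{sm2}.

For \eqref{sm3} we use the decomposition of \cite{V,HK}. Let $u^l$ be the solution with data $\D_lu_0$ and force $\D_lf$. Estimate \eqref{sm1}, and Theorem~\ref{thap} with $s=\pm1/2$, $r_1=1$ and $r=\infty$, give
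$$
\|\D_ju^l\|_{L^\infty_TL^p}\le C\min\big(\cN_p(V),e^{CV}2^{-|j-l|/2}\big)\big(\|\D_lu_0\|_{L^p}+\|\D_lf\|_{L^1_TL^p}\big).
$$
The sum of this minimum over $j-l\in\Z$ is at most $C(1+V)\cN_p(V)$. Since $u=\sum_lu^l$, Young's inequality for sequences ends the proof. $\blacksquare$

\section{End of the proof of Theorem \ref{thLp}}

If $p\notin[p_*',p_*]$, one diffusion step amplifies a suitable profile. We must repeat this gain $n$ times with $V=O(n)$. To do so we store a tensor power of the profile on a lattice, and we bring its factors to the diffusive scale one after the other by a baker-type map. The alternation of pure transport and pure diffusion is borrowed from the pulsed flows of dynamo theory \cite{CG}.

\subsection{Averages of propagators}

Let $\cS_V$ be the set of the operators $S_v(T)$ on $L^2$, where $T>0$ and $v$ is admissible, vanishes near $t=0$ and $t=T$, and satisfies $V(T)\le V$. Let $\cA_V$ be the closure of the convex hull of $\cS_V\cup(-\cS_V)$ in the weak operator topology. Then
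\begin{equation}\label{hull}
|\la Aa,b\ra|\le\sup_{S\in\cS_V}|\la Sa,b\ra|\qquad\text{for all }A\in\cA_V\text{ and }a,b\in L^2 .
\end{equation}
For a measure-preserving bijection $\phi$, we write $U_\phi a=a\circ\phi^{-1}$. We call $\phi$ a \emph{flow of cost $V$} if it is the time-one map of an admissible field $w$ with $\int_0^1\|\n w\|_{L^\infty}dt\le V$.

\begin{lem}\label{lemA}
\begin{enumerate}
\item $\cA_{V_1}\cA_{V_2}\subset\cA_{V_1+V_2}$, $e^{t\G}\in\cA_0$, and $\cA_V$ is invariant under conjugation by dilations.
\item If $\phi$ is a flow of cost $V$, then $U_\phi\in\cA_V$.
\item If $L=e^B$ for a traceless matrix $B$, then $U_L\in\cA_{C|B|}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first point follows from the concatenation of fields, the separate continuity of the product, and scaling.

For the second, we reparametrize time so that $w$ vanishes near $0$ and $1$, and take $v=\ee^{-1}w(t/\ee)$. Let $\bar u$ be transported by $w$ from $a\in C_c^\infty$. The energy estimate gives
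$$
\|S_v(\ee)a-U_\phi a\|_{L^2}\le\ee\int_0^1\|\G\bar u\|_{L^2}dt\longrightarrow0 .
$$

For the third, the field $w_R=\frac13\,\mathrm{curl}\big(\chi(x/R)\,Bx\times x\big)$ equals $Bx$ for $|x|\le 3R/4$, and $\|\n w_R\|_{L^\infty}\le C|B|$. We let $R\to\infty$.
\end{proof}

Let $Q$ be an open cube. Let $\cP$ be the convex hull of the operators $\frac12(U_\alpha-U_\beta)$, where $\alpha$ and $\beta$ are flows of fields compactly supported in $Q$. Every $P\in\cP$ satisfies $P=\one_QP\one_Q$ and $P^*\in\cP$. We write $A^z$ for the conjugate of an operator $A$ by the translation by $z$. The next lemma removes the interaction between different cubes exactly.

\begin{lem}\label{lemblock}
Let $P,P'\in\cP$, $\tau>0$ and $A=P'e^{\tau\G}P$. There is $V_0$ such that $\sum_{z\in Z}A^z\in\cA_{V_0}$ for every set $Z$ for which the cubes $Q+z$ are disjoint.
\end{lem}

\begin{proof}
By convexity and closedness, we may assume that $Z$ is finite and that $P=\frac12(U_\alpha-U_\beta)$, and likewise for $P'$. For $\ee\in\{\pm1\}^Z$,
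$$
P_\ee:=\sum_z\ee_zP^z=\tfrac12(U_{\alpha_\ee}-U_{\beta_\ee}).
$$
Here the pair $(\alpha_\ee,\beta_\ee)$ acts on $Q+z$ as the translate of $(\alpha,\beta)$ if $\ee_z=1$, and of $(\beta,\alpha)$ if $\ee_z=-1$. The costs of these flows are bounded independently of $Z$ and $\ee$. Thus $P'_\ee e^{\tau\G}P_\ee\in\cA_{V_0}$ for a fixed $V_0$. The average of these operators over $\ee$ is $\sum_zA^z$.
\end{proof}

\subsection{Construction of the solution}

Fix $p\notin[p_*',p_*]$.

\medskip\noindent\emph{Step 1: the profile.} There are $\phi,\psi\in C_c^\infty$ with $\la e^\G\phi,\psi\ra>\|\phi\|_{L^p}\|\psi\|_{L^{p'}}$. Replace $\phi$ by $\phi(x-x_0)-\phi(-x-x_0)$, and do the same with $\psi$. As $|x_0|\to\infty$, both sides are multiplied by $2+o(1)$. So we may assume that $\phi$ and $\psi$ are odd. We approximate them uniformly by odd step functions on a grid of $(2k)^3$ cubes, and then dilate and translate.

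With $N=4k^3$, the cube $Q=\,]0,N^{1/3}[^3$ is now cut into $2N$ cubes $Y_b^\pm$ of volume $1/2$, for $0\le b<N$. Setting $y_b=\one_{Y_b^+}-\one_{Y_b^-}$, we have found $\tau>0$ and $w,w'\in\R^N$ such that
\begin{equation}\label{lam0}
\|w\|_{\ell^p}=\|w'\|_{\ell^{p'}}=1,\qquad\lambda_0:=\sum_{b,c}w_bw'_c\la e^{\tau\G}y_b,y_c\ra>1 .
\end{equation}

\noindent\emph{Step 2: the shift of digits.} Let
$$
L_1=\mathrm{diag}(N^{-2/3},N^{1/3},N^{1/3}),\qquad L_2=\mathrm{diag}(N^{-1/3},N^{2/3},N^{-1/3}).
$$
The map $L_1$ sends $]0,N[\times]0,1[^2$ onto $Q$, and $L_2$ sends $Q$ onto $]0,1[\times]0,N[\times]0,1[$. Let $Z=N^{1/3}(\Z^2\times\{0\})$. For $A=P'e^{\tau\G}P$ as in Lemma~\ref{lemblock}, set
$$
\mathbf T=U_{L_2}\Big(\sum_{z\in Z}A^z\Big)U_{L_1}.
$$
By Lemmas~\ref{lemA} and~\ref{lemblock}, $\mathbf T\in\cA_{V_1}$ for some $V_1>0$ depending on $P$, $P'$ and $N$.

For $h\in H=L^2(]0,1[^3)$, let $h_{i,j}$ be its translate by $(i,j,0)$. By construction, there are operators $B_{cb}$ on $H$, depending linearly and continuously on $A$, such that
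$$
\mathbf T\,h_{Ni+b,\,j}=\sum_{c=0}^{N-1}(B_{cb}h)_{i,\,Nj+c}\qquad(i,j\in\Z,\ 0\le b<N).
$$
If $i=\sum_{k<n}b_kN^k$ in base $N$, induction gives
$$
\mathbf T^nh_{i,0}=\sum_{c_0,\dots,c_{n-1}}\big(B_{c_{n-1}b_{n-1}}\cdots B_{c_0b_0}h\big)_{0,\,j},\qquad j=\sum_{k<n}c_kN^{n-1-k}.
$$
For $0\le i<N^n$, let $W(i)$ and $W'(i)$ be the products of the $w_b$ and of the $w'_b$ over the $n$ digits $b$ of $i$. Then $\|W\|_{\ell^p}=\|W'\|_{\ell^{p'}}=1$. With
$$
a_n=\sum_iW(i)h_{i,0},\qquad a'_n=\sum_jW'(j)h_{0,j},\qquad\cT=\sum_{b,c}w_bw'_cB_{cb},
$$
we obtain the identity
\begin{equation}\label{transfer}
\la\mathbf T^na_n,a'_n\ra=\la\cT^nh,h\ra .
\end{equation}

\noindent\emph{Step 3: the choice of $P$ and $P'$.} Let $h^*=\sgn(x_3-\frac12)\in H$. Set $d_b=U_{L_1}h^*_{b,0}$ and $d'_c=U_{L_2}^{-1}h^*_{0,c}$, and define
$$
P_0=\sum_b\la\cdot,d_b\ra y_b,\qquad P'_0=\sum_c\la\cdot,y_c\ra d'_c .
$$
By Lemma~\ref{lemperm} in the appendix, $P_0^*$ and $P_0'$ are strong limits of elements of $\cP$. The operator $\one_Qe^{\tau\G}\one_Q$ is compact. So $A$ can be taken arbitrarily close in norm to $A_0=P_0'e^{\tau\G}P_0$. For $A_0$, we have $B_{cb}=\la e^{\tau\G}y_b,y_c\ra\Pi_0$ with $\Pi_0=\la\cdot,h^*\ra h^*$. By \eqref{lam0}, $\cT$ can therefore be taken arbitrarily close in norm to $\lambda_0\Pi_0$.

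Fix $h=\p_3\psi_0$, where $\psi_0\in C_c^\infty(]0,1[^3)$ is nonnegative and positive at the center. Then $\la\Pi_0h,h\ra>0$. If $\cT$ is close enough to $\lambda_0\Pi_0$, its spectrum consists of a simple eigenvalue $\lambda$ with $|\lambda|>1$ and of a part contained in $\{|z|<1/2\}$. The spectral projector $\Pi$ of $\lambda$ is close to $\Pi_0$ (see \cite[IV.3]{K}), so that $\la\Pi h,h\ra\ne0$. We fix such $P$ and $P'$, and get
\begin{equation}\label{spec}
\la\cT^nh,h\ra=\lambda^n\la\Pi h,h\ra+O(2^{-n}).
\end{equation}

\noindent\emph{Step 4: conclusion.} In this step, constants may depend on $p$, $F$ and $\nu/\nu'$, but not on $n$ or $r$. By \eqref{hull}, \eqref{transfer} and \eqref{spec}, for large $n$ there is $S_v(t_1)\in\cS_{nV_1}$ such that the solution issued from $a_n$ satisfies $|\la u(t_1),a'_n\ra|\ge c|\lambda|^n$.

The translates of $h=\p_3\psi_0$ have disjoint supports, and so do those of $\psi_0$. Hence Bernstein's inequality gives
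$$
\|\dot\D_ja_n\|_{L^p}+\|\dot\D_ja'_n\|_{L^{p'}}\le C2^{-|j|}\qquad(j\in\Z).
$$
It follows that $\|\dot\D_ju(t_1)\|_{L^p}\ge c|\lambda|^n$ for some $j\in\Z$. Extend $v$ by $0$ up to $t_2=t_1+4^{-j}$. For $0\le t\le4^{-j}$, the multiplier $e^{tq}$, cut off to $|\xi|\sim2^j$, has a kernel bounded in $L^1$. So $\|\dot\D_ju(t)\|_{L^p}\ge c|\lambda|^n$ on $[t_1,t_2]$, and
$$
4^{j/r}\|\dot\D_ju\|_{L^r_{t_2}L^p}\ge c|\lambda|^n\sum_{l\in\Z}\|\dot\D_la_n\|_{L^p}\qquad\text{for all }r\in[1,\infty].
$$
This inequality is invariant under dyadic scaling. We can thus arrange that $j\ge0$ and $t_2\le T$, and the last sum controls $\|u_0\|_{B^0_{p,1}}$. Taking $n=\lfloor V/V_1\rfloor$ gives \eqref{lower} for large $V$. For bounded $V$, we argue in the same way with $n=0$, $u_0=h$ and $v=0$.

Finally, the case $r=\infty$ and the embeddings $B^0_{p,1}\subset L^p\subset B^0_{p,\infty}$ give the lower bound for $\cN_p(V)$. $\blacksquare$

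\section{Proof of Theorem \ref{thrate}}

\subsection{The upper bound}

We can cut $[0,T]$ into at most $1+V$ intervals on which $V$ increases by at most $1$. By duality and interpolation, it is then enough to show that $\cN_\infty(1)\le1+C\omega$. By scaling, take $T=1$.

Let $u$ solve \eqref{TD} with $f=0$, and let $w$ solve the same problem with $\G_L$ in place of $\G$. Set $\tilde u(t)=u(t)\circ X_{t,0}$ and $\tilde w(t)=w(t)\circ X_{t,0}$. Proposition~\ref{propDu} with $P=\mathrm{Id}$ reads
$$
\tilde u=K_t*u_0+\mathbf C\tilde u,\qquad\tilde w=G_t*u_0+\mathbf C_L\tilde w .
$$
Here $\mathbf C$ is the Volterra operator with kernel
$$
\n K_{t-t'}(X_{t',0}x-X_{t',0}y)\cdot\big(v(t',X_{t',0}x)-v(t',X_{t',0}y)\big),
$$
and $\mathbf C_L$ is defined likewise with $G$. The maps $X_{t',0}^{\pm1}$ are $e$-Lipschitz. By Lemma~\ref{lemK}, both kernels are bounded by $CV'(t')\pi_{t-t'}(x-y)$, and their difference by $C\kappa V'(t')\pi_{t-t'}(x-y)$.

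We expand $\tilde u$ and $\tilde w$ in Neumann series, which converge in $L^\infty$. Since $\pi_{t-t'}*\pi_{t'}\le C\pi_t$, their $n$-th terms differ by at most $\kappa(n+1)C^{n+1}(n!)^{-1}\pi_t*|u_0|$. Hence
\begin{equation}\label{diff}
|\tilde u(1)-\tilde w(1)|\le C\kappa\,\pi_1*|u_0| .
\end{equation}

As $X_{t,0}$ preserves the measure, $\tilde w$ solves $\p_t\tilde w=\dv(\mathsf A\n\tilde w)$, with $\mathsf A$ symmetric and $e^{-2}\le\mathsf A\le e^2M$. By Aronson's theorem \cite{A}, the fundamental solution of such an equation between the times $0$ and $1$ is at least $ce^{-C|x-y|^2}$, with constants that depend only on the ellipticity bounds. So for $u_0\ge0$, \eqref{diff} gives
$$
\tilde u(1,x)\ge\int\big(ce^{-C|z|^2}-C\kappa\pi_1(z)\big)u_0(x-z)\,dz\ge-C\omega\|u_0\|_{L^\infty}.
$$
Indeed, for small $\kappa$ the bracket is positive when $|z|^2\le R^2=c\log(1/\kappa)$, and $\int_{|z|>R}\pi_1\le CR^{-2}$. For the other values of $\kappa$ we simply have $\kappa\le C\omega$.

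Constants are solutions. We may therefore apply the last inequality to $1\pm u_0$ when $\|u_0\|_{L^\infty}\le1$, and we get $\|u(1)\|_{L^\infty}\le1+C\omega$. $\blacksquare$

\subsection{The lower bound}

Fix $F<1$, and assume that $\kappa>0$ is small, so that $M\le2$. Constants now depend only on $F$. Let $\be_1$ and $\be_2$ be the first two basis vectors. The idea is to diffuse a profile with two plateaus, and then to rebuild the profile at a smaller scale from the amplified values on the plateaus.

\medskip\noindent\emph{Step 1: the profile.} For a bounded function $a$ equal to $1$ near $\be_1$, set
$$
\Lambda(a)=\sigma\int J(\be_1-y)\big(a(y)-1\big)\,dy .
$$
This equals $\sigma\cL a(\be_1)$ if $a\in W^{\infty,\infty}$. Since $J$ is an $x_3$-derivative, $\Lambda(\sgn x_1)=0$.

By \eqref{J2}, for small $\rho$ there is a disc $D$ in the $(x_1,x_3)$-plane, of radius $c\rho$ and at distance $\rho$ from $(1,0)$, on which $\sigma J_2((1,0)-\cdot)\le-c\rho^{-4}$. Let $\zeta_0$ be obtained from $\sgn x_1$ by changing its sign on the two cylinders $\{(x_1,x_3)\in\pm D\}$. Then $\Lambda(\zeta_0)\ge c\rho^{-2}-C\rho^2$, which is positive for a fixed small $\rho$. The function $\zeta_0$ is odd and independent of $x_2$. It equals $1$ on $B(\be_1,5r_0)$ for some $r_0<1/5$.

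Fix an even, smooth probability density $\eta$ supported in $B(0,r_0)$, so concentrated that $a_0=\eta*\zeta_0$ satisfies $2c_1:=\Lambda(a_0)>0$.

For $\delta\le r_0/2$, let $\zeta$ be the convolution of $\zeta_0$ with an even mollifier supported in $B(0,\delta)$. Then $|\zeta|\le1$, and $\zeta=\zeta_0$ outside the $\delta$-neighbourhood $\Sigma$ of the jump set of $\zeta_0$. The set $\Sigma$ has measure $O(\delta)$ in each unit ball. Let $O$ be a rotation with $O\be_2=\be_1$, and define
$$
\cR a=e^{\tau\G}(\eta*b),\qquad b(x)=a\big(\zeta(x)\be_1+\delta Ox\big),\qquad\tau=\frac{r_0^2}{32\log(1/\kappa)} .
$$
We have $b(x)=a(\phi(\delta x))$, where $\phi(y)=O(y+\zeta(y/\delta)\be_2)$ is an incompressible shear followed by a rotation. Convolution with $\eta$ is an average of translations, so it lies in $\cA_0$. By Lemma~\ref{lemA}, $\cR^n$ is the product of a dilation and an element of $\cA_{nV_1}$, where $V_1$ depends only on $F$ and $\delta$. Applying \eqref{hull} to $\chi(\cdot/R)a_0$ and letting $R\to\infty$, we get
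\begin{equation}\label{Rn}
\|\cR^na_0\|_{L^\infty}\le\cN_\infty(nV_1).
\end{equation}

\noindent\emph{Step 2: diffusion of the profile.} For $|z|\ge r_0$, the choice of $\tau$ gives
$$
G_\tau(z)\le C\tau^{-3/2}e^{-|z|^2/(8\tau)}\le C\kappa^2\tau|z|^{-5}.
$$
Together with Lemma~\ref{lemK}, this yields
\begin{equation}\label{tail}
|K_\tau(z)|\le C\kappa\tau|z|^{-5}\quad\text{for }|z|\ge r_0,\qquad\int(1+|z|)|K_\tau|\,dz\le C .
\end{equation}
By \eqref{interp},
$$
e^{\tau\G}a_0=e^{\tau\G_L}a_0+\sigma\kappa\tau\int_0^1e^{\tau(\G_L+\vartheta\sigma\kappa\cL)}\cL a_0\,d\vartheta .
$$
The semigroups in the integral have kernels of integral $1$, bounded by $C\pi_\tau$ by the proof of Lemma~\ref{lemK}. So they change the Lipschitz function $\cL a_0$ by $O(\sqrt\tau)$. Since $a_0=1$ on $B(\be_1,4r_0)$, we obtain
\begin{equation}\label{main}
e^{\tau\G}a_0(\be_1)=1+\kappa\tau\big(2c_1+O(\kappa+\sqrt\tau)\big),\qquad|\n e^{\tau\G}a_0|\le C\kappa\tau\ \text{ on }B(\be_1,r_0).
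\end{equation}

\noindent\emph{Step 3: an invariant cone.} For $A\ge1$, consider the odd functions $a\in W^{\infty,\infty}$ such that $a(\be_1)>0$ and
\begin{equation}\label{cone}
|\n a|\le A\kappa\tau\,a(\be_1)\ \text{ on }B(\be_1,r_0),\qquad|a(x)|\le A(1+|x|)\,a(\be_1)\ \text{ on }\R^3 .
\end{equation}
The function $a_0$ is one of them. Let $a$ be any of them, normalized by $a(\be_1)=1$. The constants below do not depend on $A$, $\delta$ or $\kappa$.

If $x\notin\Sigma$ and $\delta|x|\le r_0$, oddness and \eqref{cone} give $|b-\zeta_0|(x)\le A\kappa\tau\delta|x|$. For every $x$, we also have $|b-\zeta_0|(x)\le3A+A\delta|x|$. Hence $|b-\zeta_0|\le CA(\delta|x|+\one_\Sigma)$ everywhere. The error $E=\eta*(b-\zeta_0)$ therefore satisfies
$$
|E|+|\n E|\le CA\delta(1+|x|)\ \text{ on }\R^3,\qquad|E|+|\n E|\le CA\delta\kappa\tau\ \text{ on }B(\be_1,3r_0).
$$
By \eqref{tail}, $|e^{\tau\G}E|+|\n e^{\tau\G}E|$ is at most $CA\delta(1+|x|)$ on $\R^3$, and at most $CA\delta\kappa\tau$ on $B(\be_1,r_0)$. Since $\cR a=e^{\tau\G}a_0+e^{\tau\G}E$, \eqref{main} gives, for some constant $C_1\geq1$,
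\begin{gather*}
\cR a(\be_1)\ge1+\kappa\tau\big(2c_1-C_1(\kappa+\sqrt\tau+A\delta)\big),\\
|\n\cR a|\le C_1(1+A\delta)\kappa\tau\ \text{ on }B(\be_1,r_0),\qquad|\cR a(x)|\le C_1(1+A\delta)(1+|x|).
\end{gather*}
We take $A=2C_1$. We then choose $\delta$ with $A\delta\le\min(1,c_1/(2C_1))$, and finally $\kappa$ so small that $C_1(\kappa+\sqrt\tau)\le c_1/2$. The odd function $\cR a$ then satisfies $\cR a(\be_1)\ge1+c_1\kappa\tau$ and \eqref{cone}.

By induction and \eqref{Rn}, $\cN_\infty(nV_1)\ge(1+c_1\kappa\tau)^n$ for all $n$. As $\kappa\tau\ge c_F\omega$ and $V_1$ depends only on $F$, the theorem is proved. $\blacksquare$

\section{Appendix}

\subsection{Besov spaces}

We follow \cite[Chapter 2]{BCD}. Let $\chi$ be a smooth radial function with values in $[0,1]$, supported in $B(0,4/3)$ and equal to $1$ on $B(0,3/4)$. Let $\varphi=\chi(\cdot/2)-\chi$ and $\dot\D_j=\varphi(2^{-j}D)$ for $j\in\Z$. We set $\D_{-1}=\chi(D)$, and $\D_j=\dot\D_j$ for $j\ge0$. The norms used above are
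$$
\|u\|_{B^s_{p,m}}=\big\|\big(2^{js}\|\D_ju\|_{L^p}\big)_{j\ge-1}\big\|_{\ell^m},\qquad\|u\|_{\tL^r_TB^s_{p,m}}=\big\|\big(2^{js}\|\D_ju\|_{L^r(0,T;L^p)}\big)_{j\ge-1}\big\|_{\ell^m}.
$$

\subsection{Approximation of permutations by flows}

The approximation of permutations of cubes by incompressible flows is classical, see \cite{BG}. We prove the version needed in Section 5.

\begin{lem}\label{lemperm}
Let $(D_b^\pm)_{0\le b<N}$ and $(Y_b^\pm)_{0\le b<N}$ be two partitions of $Q$, up to null sets, into sets of volume $1/2$ that are unions of cubes of a common regular grid. Let $d_b=\one_{D_b^+}-\one_{D_b^-}$ and $y_b=\one_{Y_b^+}-\one_{Y_b^-}$. Then $\sum_b\la\cdot,d_b\ra y_b$ is a strong limit of elements of $\cP$.
\end{lem}

\begin{proof}
We first approximate the half-turn of a box $]-l_1,l_1[\times]-l_2,l_2[\times]-l_3,l_3[$ about its third axis. Let
$$
\Psi=\big((x_1/l_1)^{2n}+(x_2/l_2)^{2n}\big)^{1/n}.
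$$
This function is even and homogeneous of degree $2$. So the nontrivial orbits of $(-\p_2\Psi,\p_1\Psi,0)$ have a common period, and the flow at half this period is the half-turn. Multiply the field by $\eta_1(\Psi)\eta_2(x_3)$, where $\eta_1\in C_c^\infty(]0,1[)$ and $\eta_2\in C_c^\infty(]-l_3,l_3[)$ equal $1$ on most of these intervals. The new field is smooth, divergence-free and compactly supported in the box. For large $n$, its flow agrees with the half-turn outside a set of arbitrarily small measure.

The exchange of two adjacent cubes by translation is the half-turn of their union, followed by a half-turn of each cube. These exchanges generate all permutations. Hence, for every permutation $\phi$ of the cubes of any regular grid of $Q$, the operator $U_\phi$ is a strong limit of operators $U_\alpha$ with $\alpha$ a flow supported in $Q$.

Now refine the grid, and average $U_\phi$ over all permutations that send $D_b^\pm$ onto $Y_b^\pm$ for every $b$ and both signs. On continuous functions these averages are Riemann sums. As the mesh tends to $0$, they converge strongly on $L^2(Q)$ to
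$$
M_+=2\sum_{b,\pm}\la\cdot,\one_{D_b^\pm}\ra\one_{Y_b^\pm}.
$$
Exchanging $Y_b^+$ and $Y_b^-$ gives a second limit $M_-$, and $\frac12(M_+-M_-)=\sum_b\la\cdot,d_b\ra y_b$.
\end{proof}

\end{document}
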